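# A short proof of the Ohashi–Wandel classification of non-symplectic involutions with 19 parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the classification, due to Ohashi and Wandel, of the 19-dimensional families of non-symplectic involutions on manifolds of $K3^{[2]}$-type. Earlier proofs depend on the description of the ample cones of these manifolds. Ours uses the Torelli theorem, twistor lines and Eichler's criterion. It needs no cone theorem for fourfolds and no theory of discriminant forms.

## 1. Introduction

Let $X$ be an irreducible holomorphic symplectic manifold of $K3^{[2]}$-type, and let $\iota$ be a non-symplectic involution of $X$. We say that $\iota$ has *19 parameters* if the local deformation space of $(X,\iota)$ has dimension 19. Two pairs are *deformation equivalent* if they are joined by a finite chain of smooth proper families, each over a connected base and with a fibrewise biregular involution. The *divisibility* $\operatorname{div}v$ of a nonzero vector in a lattice $L$ is the positive generator of $(v,L)$.

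**Theorem** (Ohashi–Wandel [OW, Theorem 2.3]). *The actions on $H^2(X,\mathbb Z)$ of non-symplectic involutions with 19 parameters form exactly four conjugacy classes. They are distinguished by the invariant lattice $T$:*

| No. | $T$ | condition |
|---|---|---|
| 1 | $U$ | |
| 2 | $U(2)$ | |
| 3 | $\langle2\rangle\oplus\langle-2\rangle$ | $\operatorname{div} g=2$ |
| 4 | $\langle2\rangle\oplus\langle-2\rangle$ | $\operatorname{div} g=1$ |

*Here $g\in T$ has square $-2$, and its divisibility is taken in $H^2(X,\mathbb Z)$. In each of the classes 1, 2 and 4, all involutions are deformation equivalent. Every involution in class 3 is deformation equivalent to the natural involution on the Hilbert square of a K3 double plane, or to its Mukai flop.*

### Previous proofs

The proof in [OW] finds the conjugacy classes using Nikulin's theory of discriminant forms [N]. It then determines the fibres of the period map. That step uses:

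* Markman's results on exceptional and Kähler-type chambers [Ma];
* the theorem of Hassett and Tschinkel on ample cones [HT1], which rests on the minimal model program;
* a lemma of Markman and Mehrotra [MM];
* an ample cone computed by Bayer and Macrì using Bridgeland stability [BM].

Joumaah [J] later classified the deformation types of all non-symplectic involutions of $K3^{[n]}$-type by chambers in the invariant lattice. His result also separates the two examples in class 3 [J, Example 9.12]. This route uses the Amerik–Verbitsky theory of MBM classes [AV1], which is built on deformations of rational curves. It also needs the numerical list of those classes [HT1, Mo].

### What is new

The statement is known; the proof is new. It differs from the earlier ones in three ways.

1. **The lattice classification is a calculation modulo 2.** The lattice $T$ contains an isotropic vector, and one explicit isometry brings $T$ into a normal form (§3).

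2. **No cone theorem is used.** For a very general involution, the integral $(1,1)$-classes orthogonal to a positive invariant class form a lattice of rank at most one. In this situation we obtain all the Kähler classes we need by moving an obvious ample class on a Hilbert square along twistor lines (§4). We never need to prove that any class defines a wall.

3. **Existence and connectedness are proved together**, for all four classes at once, without determining the fibres of the period map (§5).

Some ideas are borrowed. Working over very general periods is as in [OW]. Chains of twistor lines are classical [H2, §3.2]. Amerik and Verbitsky used positive 3-spaces in [AV2], and they tested negative classes on Hilbert squares in [AV3]. Both of those papers rely on MBM theory. Proposition 3 below could be deduced from them, but we prove it directly.

The proof of the Theorem occupies §§3–5. Section 6 is not needed for it. There we distinguish the two examples in class 3 and recover the geometric model of class 1 given in [OW].

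## 2. Standard facts

The Beauville–Bogomolov lattice is
$$\Lambda=U\oplus U'\oplus U''\oplus E_8^{2}\oplus\mathbb Z\delta,\qquad \delta^2=-2.$$
Here $E_8$ is negative definite and $U,U',U''$ are hyperbolic planes. Let $e,f$ and $e',f'$ be the standard bases of $U$ and $U'$. For $A\subset\Lambda_{\mathbb R}$ put
$$N(A)=A^\perp\cap\Lambda .$$
"Very general" means outside a countable union of proper real-analytic subsets. A very general vector $a$ of a subspace $A$ satisfies $N(a)=N(A)$.

A primitive $v\in\Lambda$ has divisibility 1 unless $v\equiv\delta \pmod{2\Lambda}$. In that case $\operatorname{div}v=2$ and $v^2\equiv-2\pmod 8$. **Eichler's criterion** [GHS, Proposition 3.3] says that primitive vectors of $\Lambda$ with the same square and divisibility lie in one $O(\Lambda)$-orbit. The same statements hold in the lattice $L=U^\perp$.

A *marked manifold* is a manifold $X$ of $K3^{[2]}$-type with an isometry $H^2(X,\mathbb Z)\cong\Lambda$. Its *period* is the oriented positive plane $P=\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$, where $\sigma$ is the symplectic form. Thus $H^{1,1}(X,\mathbb R)=P^\perp$ and $\operatorname{Pic}X=N(P)$.

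Call a positive definite 3-space $W\subset\Lambda_{\mathbb R}$ *realised* if $W=P\oplus\mathbb R\kappa$, where $P$ is the period of a marked manifold and $\kappa$ is a Kähler class on it.

We use the Torelli theorem and three standard facts that accompany its proof. The earlier proofs rest on these too.

**(T1) Torelli.** A Hodge isometry between the second cohomology lattices of two manifolds of $K3^{[2]}$-type which sends some Kähler class to a Kähler class is induced by a unique isomorphism. This is Verbitsky's theorem combined with Markman's computation of the monodromy group [Ma, Theorem 1.3 and §9]. For uniqueness see [B2, Proposition 10] and [HT2, Theorem 2.1].

**(T2) Small deformations** [B1; H2, §4]. The Kuranishi family is universal, and its period map is a local isomorphism. Being Kähler is an open condition on pairs consisting of a fibre and a real $(1,1)$-class on it.

**(T3) Twistor rotation** [H2, §4]. Let $W$ be realised, let $P\subset W$ be any oriented plane, and let $0\ne\kappa\in W\cap P^\perp$. Then $\kappa$ is Kähler on some marked manifold with period $P$. Both signs of $\kappa$ occur, since we may negate the marking.

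**(T4) Generic periods** [H1; H2, §5]. Every oriented positive plane $P$ with $N(P)=0$ is the period of a marked manifold, and the Kähler cone of that manifold is its whole positive cone.

By (T2), the realised spaces form an open set, which is clearly $O(\Lambda)$-invariant. Applying (T4) to a very general plane in $W$ gives:
$$\text{every positive 3-space $W$ with $N(W)=0$ is realised.}\tag{1}$$

Now let $\iota$ be a non-symplectic involution of a marked manifold, acting on $\Lambda$ as $\rho$, and put $T=\Lambda^\rho$. The space $T_{\mathbb R}$ is orthogonal to the period, and it contains a Kähler class $\kappa+\rho\kappa$. So $T$ has signature $(1,\operatorname{rk}T-1)$.

By (T2), $\iota$ acts on the Kuranishi family, and it acts on the periods by $\rho$. Hence the small deformations of $(X,\iota)$ are exactly the fibres whose periods are orthogonal to $T$ (compare [B3]). They depend on $21-\operatorname{rk}T$ parameters. Thus "19 parameters" means that $T$ has signature $(1,1)$.

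## 3. The four lattices

**Lemma 1.** *There are exactly four conjugacy classes of involutions $\rho\in O(\Lambda)$ whose invariant lattice has signature $(1,1)$. They have representatives with invariant lattices*
$$T_1=\langle e,f\rangle,\quad T_2=\langle e,\,2f+e'\rangle,\quad T_3=\langle e,\,2f+\delta\rangle,\quad T_4=\langle e,\,2f+e'-f'\rangle,$$
*and $T_j$ is as in row $j$ of the table.*

*Proof.* The involution is determined by the primitive sublattice $T=\Lambda^\rho$. By primitivity, every element of $T^*$ is the projection $\frac12(x+\rho x)$ of some $x\in\Lambda^*$. Since $\Lambda^*/\Lambda$ has order 2, we have $x+\rho x\in\Lambda$. Hence $2T^*\subset T$, and $\det T$ divides 4.

As $T$ is even of rank two, $-\det T\equiv0$ or $1\pmod 4$. So $-\det T=b^2$ with $b\in\{1,2\}$, and $T$ contains a primitive isotropic vector. This vector has divisibility 1 in $\Lambda$, so by Eichler's criterion we may assume that it is $e$. Then
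$$T=\langle e,\ bf+w\rangle\quad\text{for some } w\in L .$$
For $u\in L$, the isometry
$$e\mapsto e,\qquad f\mapsto f+u-\tfrac12u^2e,\qquad x\mapsto x-(x,u)e\quad(x\in L)$$
sends $T$ to $\langle e,\ bf+w+bu\rangle$. So only the class of $w$ in $L/bL$ matters, up to $O(L)$.

If $b=1$ we get $T_1$. Let $b=2$. Then $w\notin2L$ because $T$ is primitive. Dividing $w$ by an odd integer does not change its class, so we may take $w$ primitive. If $w\equiv\delta \pmod{2L}$ we get $T_3$. Otherwise Eichler's criterion in $L$ moves $w$ to $e'+kf'$ for some $k$. We then get $T_2$ if $k$ is even and $T_4$ if $k$ is odd.

Conversely, $2T_j^*\subset T_j$ for each $j$. So the map equal to $1$ on $T_j$ and $-1$ on $T_j^\perp$ preserves $\Lambda$. Clearly $T_1\cong U$ and $T_2\cong U(2)$. For $j=3,4$, let $g$ be the second generator and put $h=e+g$. Then $h^2=2$, $g^2=-2$ and $(h,g)=0$. The only vectors of square $-2$ in $T_j$ are $\pm g$. Their divisibility is 2 for $j=3$ and 1 for $j=4$. So the four classes are distinct. ∎

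## 4. Producing Kähler classes

**Lemma 2.** *Let $X$ be a marked manifold with period $P$. Let $C\subset P^\perp$ be a connected set of positive vectors such that $P\oplus\mathbb R\kappa$ is realised for every $\kappa\in C$. If one class in $C$ is Kähler on $X$, then all are.*

*Proof.* By (T3), $C$ is covered by the Kähler cones of the marked manifolds with period $P$. These cones are open in $P^\perp$. By (T1), any two of them are equal or disjoint. So $C$ lies in one of them. ∎

Call $v\in\Lambda$ *exceptional* if $v^2=-2$, or if $v^2=-10$ and $\operatorname{div}v=2$. This is only a numerical definition, and we assume nothing about the geometry of such classes.

**Proposition 3.** *Let $v$ be a primitive vector of negative square which is not exceptional. Then every positive 3-space $W'$ with $N(W')=\mathbb Zv$ is realised.*

*Proof.* **Step 1: some $W$ with $N(W)=\mathbb Zv$ is realised.** By Eichler's criterion we may assume that
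$$v=w\quad\text{or}\quad v=2w-\delta,\qquad\text{where } w=e'+kf'.$$
These vectors have squares $2k$ and $8k-2$. In both cases the hypothesis on $v$ says exactly that $k\le-2$.

Put $\alpha=e+f$, and take a marked K3 surface $S$ with $\operatorname{Pic}S=\mathbb Z\alpha\oplus\mathbb Zw$. Since $w^2\le-4$, no $(-2)$-class in $\operatorname{Pic}S$ is orthogonal to $\alpha$. After changing the marking by reflections and a sign, we may therefore assume that $\alpha$ is ample.

Mark $S^{[2]}$ in the usual way, so that $2\delta$ is the exceptional divisor over $\operatorname{Sym}^2S$. Let $\varepsilon>0$ be small and rational. The class $\alpha-\varepsilon\delta$ is ample on $S^{[2]}$ and orthogonal to $w$. The class
$$(\alpha-\varepsilon\delta)+\Bigl(\alpha+\frac{\varepsilon}{w^2}\,w\Bigr)$$
is orthogonal to $2w-\delta$. It is also ample, because the second summand is ample on $S$ and hence nef on $S^{[2]}$.

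So in both cases $v^\perp$ contains a realised 3-space. By openness it contains a very general realised 3-space $W$, and then $N(W)=\mathbb Zv$.

**Step 2: if a plane $P$ with $N(P)=\mathbb Zv$ lies in a realised 3-space contained in $v^\perp$, then every positive 3-space containing $P$ is realised.** By (T3) there is a marked manifold $X$ with period $P$ and a Kähler class orthogonal to $v$. The hyperplane $v^\perp$ cuts the positive cone of $X$ into two open convex halves. The Kähler cone is open, so it meets both.

For $\kappa$ in either half we have $N(P\oplus\mathbb R\kappa)=0$. By (1) and Lemma 2, the Kähler cone contains both halves. Being convex, it is the whole positive cone. This proves Step 2.

**Step 3: from $W$ to $W'$.** The pairing $W\times W'\to\mathbb R$ is perfect, because $W'^\perp$ is negative definite. So $a\mapsto a^\perp\cap W'$ is a projective isomorphism from the lines in $W$ to the planes in $W'$. Choose $a\in W$ very general and put $P'=a^\perp\cap W'$. Then
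$$N(a)=N(P')=\mathbb Zv .$$
Choose a plane $P\subset W$ containing $a$. Since $P'\perp a$, there is a nonzero $c\in P'$ orthogonal to $P$. The four spaces
$$W,\qquad P\oplus\mathbb Rc,\qquad \mathbb Ra\oplus P',\qquad W'$$
lie in $v^\perp$. They are positive definite, as the two sums are orthogonal. Consecutive ones share the planes $P$, $\langle a,c\rangle$ and $P'$, and each of these planes has $N=\mathbb Zv$. Three applications of Step 2 show that $W'$ is realised. ∎

## 5. Proof of the Theorem

Fix $T=T_j$ and the corresponding involution $\rho$. A *chamber* is a connected component of
$$\{\kappa\in T_{\mathbb R}:\ \kappa^2>0,\ \ (\kappa,v)\neq0\text{ for all exceptional }v\in T\}.$$
Say that $(X,\iota)$ has *type $C$* if, for some marking, $\iota^*=\rho$ and the chamber $C$ contains a Kähler class. Every involution in class $j$ has some type, since its invariant Kähler classes form a nonempty open subset of $T_{\mathbb R}$.

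Let $D$ be the complex manifold of oriented positive planes in $T_{\mathbb R}^\perp$. It has two components. They are exchanged by the isometry $\beta$ equal to $-1$ on $U''$ and $1$ on $U''^\perp$. Note that $\beta$ fixes $T$ pointwise. The set
$$D^\circ=\{P\in D: N(P)=T\}$$
is the complement of countably many complex hypersurfaces. So it is dense, and it meets each component of $D$ in a connected set.

**Proposition 4.** *Let $C$ be a chamber.*

*(a) On a marked manifold with period in $D^\circ$, if one class in $C$ is Kähler, then all are.*

*(b) Involutions of type $C$ exist, and any two are deformation equivalent.*

*Proof.* Let $P\in D^\circ$ and $\kappa\in C$. Since $T$ has rank two, the lattice $N(P\oplus\mathbb R\kappa)=\kappa^\perp\cap T$ is either $0$ or $\mathbb Zv$, with $v$ primitive, negative and not exceptional. By (1) and Proposition 3, the space $P\oplus\mathbb R\kappa$ is realised. Lemma 2 now gives (a).

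By (T3) and (a), there is a marked manifold $X_P$ with period $P$ on which all of $C$ is Kähler. By (T1), it is the only marked manifold with period $P$ and a Kähler class in $C$. The map $\rho$ is a Hodge isometry of $X_P$ fixing $C$. So, by (T1) again, it is induced by a unique automorphism $\iota_P$, and $\iota_P^2=\mathrm{id}$. This involution is non-symplectic because $\rho=-1$ on $P$. This proves existence.

Let $(X,\iota)$ be any marked pair of type $C$, with a Kähler class $\kappa\in C$. By (T2) it deforms over a small ball in $D$ around its period, and $\kappa$ stays Kähler. By the uniqueness just proved, the fibre over each $P\in D^\circ$ in this ball is $(X_P,\iota_P)$.

It follows that every pair of type $C$ deforms to some $(X_P,\iota_P)$. It also follows that the deformation class of $(X_P,\iota_P)$ is locally constant on $D^\circ$, hence constant on each of its two components. Finally, $(X_{\beta P},\iota_{\beta P})$ is just $(X_P,\iota_P)$ with its marking changed by $\beta$. So the two components give the same class. ∎

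By Lemma 1 and Proposition 4(b), exactly four conjugacy classes occur. It remains to count chambers. Let $G\subset O(\Lambda)$ be generated by $-1$ and the reflections in the $(-2)$-vectors of $T$. This group commutes with $\rho$. Changing the marking therefore shows that chambers in one $G$-orbit define the same type.

The exceptional vectors of $T$ are as follows.

* In $T_1$ every primitive vector has divisibility 1, so they are $\pm(e-f)$.
* In $T_2$ all squares are divisible by 4, so there are none.
* In $T_3$ and $T_4$ the vectors of square $-2$ are $\pm g$, and those of square $-10$ are $\pm2h\pm3g$. The latter are congruent to $g$ modulo $2\Lambda$. So they are exceptional in $T_3$ but not in $T_4$.

### Classes 1, 2 and 4

Each of the two cones of positive vectors in $T_{\mathbb R}$ is cut by at most one line, and that line is the mirror of a reflection in $G$. So $G$ is transitive on the chambers. By Proposition 4(b), there is a single deformation class.

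### Class 3

Every chamber is $G$-equivalent to one in
$$Q=\{xh-yg:\ x>y>0\}.$$
The line $3y=2x$ divides $Q$ into two chambers. We show that the two examples in the Theorem account for both.

Let $S\to\mathbb P^2$ be a K3 double plane of Picard rank one, with covering involution $\varphi$. Put $X=S^{[2]}$. The fibres of $S\to\mathbb P^2$ form a Lagrangian plane $\Pi\subset X$. The natural involution $\varphi^{[2]}$ fixes $\Pi$ pointwise and acts by $-1$ on its normal bundle. So it lifts to the blow-up of $\Pi$, acts trivially on the exceptional divisor, and descends to the Mukai flop $X'$.

The manifold $X'$ is projective: it is Mukai's compactified Jacobian of the genus two curves on $S$ [Mu, Example 0.6]. It is of $K3^{[2]}$-type, and the flop induces a Hodge isometry on $H^2$ [H1].

For both $X$ and $X'$, the Picard lattice and the invariant lattice equal $T_3=\langle h,g\rangle$. Here we choose the marking so that $h$ comes from a line in $\mathbb P^2$ and $2g$ is the divisor of non-reduced subschemes. The classes $h$ and $2g$ are effective on both manifolds, so they pair positively with ample classes. Hence both ample cones lie in $Q$. By Proposition 4(a), each contains one of the two chambers of $Q$.

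The two ample cones are disjoint. Indeed, the flop is an isomorphism in codimension one, so a common ample class would make it an isomorphism. Thus one chamber is a type of the natural involution, and the other is a type of its flop. By Proposition 4(b), every involution in class 3 deforms to one of these two. This proves the Theorem. ∎

## 6. Two complements

### The two examples in class 3 are inequivalent

Whether they are equivalent was asked in [OW], and it is settled by the criterion of [J]. Here is a direct argument. Let $F$ be the fixed surface. The only vectors of square 2 in $T_3$ are $\pm h$, so $|K_F\cdot h|$ is a deformation invariant.

On $X$ we have $F=B^{(2)}\sqcup\Pi$, where $B\subset S$ is the ramification curve. On $B$, the classes $K_B$ and $h$ have degrees 18 and 6. Pulling back to $B\times B$, with diagonal $\Delta$, gives
$$K_{B^{(2)}}\cdot h=\tfrac12(K_1+K_2-\Delta)(h_1+h_2)=18\cdot6-6=102 .$$
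The class $h$ restricts to $\mathcal O(2)$ on $\Pi$, and hence to $\mathcal O(-2)$ on the flopped plane. So the invariant is $102-6=96$ for $X$ and $102+6=108$ for $X'$. There are therefore **exactly five** deformation classes in all.

### A model for class 1

We recover the second result of [OW]. As there, we count fixed points on Jacobians of genus two curves.

**Proposition 5.** *Let $(S,h)$ be a K3 double plane such that all curves in $|h|$ are integral. The covering involution $\varphi$ induces an involution of class 1 on the moduli space of sheaves $M=M_h(0,h,2)$. These pairs form a 19-dimensional family. The fixed locus consists of two disjoint smooth connected surfaces, which are finite covers of $|h|\cong\mathbb P^2$ of degrees 6 and 10.*

*Proof.* The space $M$ is the compactified Jacobian of degree 3 over $|h|$. It is of $K3^{[2]}$-type, and $H^2(M,\mathbb Z)$ is naturally Hodge isometric to $(0,h,2)^\perp$ in the Mukai lattice [Y]. The invariant part is $\langle(1,h,1),(0,0,1)\rangle\cong U$. Its complement is $H^2(S,\mathbb Z)_{\rm prim}$. So the involution is in class 1, and its period varies with the 19 moduli of $S$.

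The fixed locus $F$ is smooth of pure dimension two [B3]. A curve in $|h|$ has only double points. So a torsion-free sheaf of rank one on it is the direct image of a line bundle on one of finitely many partial normalisations. Each of these is a double cover of $\mathbb P^1$, and $\varphi$ acts as $-1$ on its generalised Jacobian. That group has finite 2-torsion. Hence $F\to|h|$ is finite, and every component of $F$ dominates $|h|$.

On a smooth curve in $|h|$, a line bundle $\mathcal L$ of degree 3 satisfies $\mathcal L\otimes\varphi^*\mathcal L\cong K^3$. So $\mathcal L$ is fixed exactly when $\mathcal L\otimes K^{-1}$ is a theta characteristic. The sixteen theta characteristics correspond to the six branch points and to their ten partitions into two triples.

The monodromy group of the line sections of a smooth plane sextic is $\mathfrak S_6$ [ACGH, Chapter III, §1]. It is transitive on each of these two sets. So $F$ has two irreducible components, of degrees 6 and 10. They are disjoint because $F$ is smooth. ∎

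Ohashi and Wandel present this example as $M_h(2,h,0)$, starting from $\operatorname{Pic}S=\mathbb Zh$. The second cohomology of that space is again $U\oplus H^2(S,\mathbb Z)_{\rm prim}$, with the same involution. Since $G$ is transitive on the chambers of $T_1$, the uniqueness of $(X_P,\iota_P)$ shows that the two models are isomorphic for such $S$.
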